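\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Jack polynomials and abelian currents]
{Jack polynomials at $\beta=-(r-1)/(k+1)$ as correlation functions of an abelian current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $k+1,r-1$, the admissible Jack polynomials at $\beta=-(r-1)/(k+1)$ span an ideal $I^{(k,r)}_n$ of $\C[x_1,\dots,x_n]^{S_n}$. Feigin, Jimbo, Miwa and Mukhin identified it with a space of correlation functions when $r=2$ or $k=2$. They conjectured that in general it comes from the minimal series $(k+1,k+r)$ of the $W_k$ algebra. We prove this conjecture. More generally, for all $N$ and $\beta$ we find the space of correlation functions of the abelian current of the simple Feigin--Semikhatov algebra $W^{(2)}_N$ of level $1-N-1/\beta$. It is zero, the whole ring, or $I^{(k,r)}_n$ with $r\le N$. In the last case we extend the result to modules. For $N=r$ this gives semi-infinite monomial bases of all irreducible modules.
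\end{abstract}
\maketitle

\section{Introduction}

Fix integers $k\ge1$, $r\ge2$ with $\gcd(k+1,r-1)=1$, and put
\[
\beta(k,r)=-\frac{r-1}{k+1}.
\]
A partition $\la=(\la_1,\dots,\la_n)$ is called \emph{admissible} if
\begin{equation}\label{adm}
\la_i-\la_{i+k}\ge r\qquad(1\le i\le n-k).
\end{equation}
Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} proved that the Jack polynomials $P_\la$ with admissible $\la$ are regular at $\beta=\beta(k,r)$ and span a differential ideal $I^{(k,r)}_n$ of the ring of symmetric polynomials.

Ideals of this kind arise from vertex algebras. If $a(x)$ is a current of a vertex algebra $V$ with $[a(x),a(y)]=0$, then the correlation functions
\begin{equation}\label{corr}
\bra{\psi}a(x_1)\cdots a(x_n)\ket0,\qquad \bra\psi\in V^*,
\end{equation}
are symmetric polynomials. They realize the dual of the principal subspace, that is, of the subspace generated from $\ket0$ by $a(x)$. Relying on \cite{FS} and \cite{FJM}, the authors of \cite{FJMM} showed that $I^{(k,2)}_n$ is obtained in this way from $\widehat{\mathfrak{sl}}_2$ at level $k$, and $I^{(2,r)}_n$ from the Virasoro minimal series $(3,r+2)$. In \cite[\S4.3]{FJMM} they conjectured that $I^{(k,r)}_n$ is always the space \eqref{corr} for a vertex algebra built from the minimal series $(k+1,k+r)$ of $W_k$.

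Much has been learned since. The Macdonald analog of $I^{(k,r)}_n$ is described by wheel conditions \cite{FJMM2}, and the lattice case $k=1$ is studied in \cite{FF}. Admissible Jack polynomials were proposed as quantum Hall wave functions in \cite{BH}, and central charges and scaling dimensions were compared with those of $W_k$ in \cite{BGS}. The work closest to ours is that of Estienne and Santachiara \cite{ES}. For $k\mid n$ they use null vectors and Ward identities to identify the vacuum correlator of $n$ parafermions with the element of lowest degree in $I^{(k,r)}_n$. By similar methods, \cite{EPSS} attaches Calogero--Sutherland eigenfunctions to excited states. Semi-infinite admissible partitions were shown to give $W_k$ characters in \cite{FFJMM}. Finally, Creutzig and Linshaw \cite{CL} identified the relevant vertex algebra with a simple subregular $W$-algebra of $\mathfrak{sl}_r$. As far as we know, the conjectured equality of spaces has not been proved for $k,r\ge3$.

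In this paper we prove it for all $k,r,n$, as a special case of a statement about the Feigin--Semikhatov algebra $W^{(2)}_N$, the subregular $W$-algebra of $\mathfrak{sl}_N$. Write its level as $1-N-1/\beta$. We show that for the simple quotient the space \eqref{corr} equals $I^{(k,r)}_n$ whenever $\beta=\beta(k,r)$ and $N\ge r$, and that otherwise it is zero or the whole ring (Theorem \ref{thm:vac}). The conjecture is the case $N=r$. We then replace $\ket0$ by a highest weight vector of a module. The space is again spanned by admissible Jack polynomials, now subject to an explicit initial condition (Theorem \ref{thm:mod}). For $N=r$ we deduce semi-infinite monomial bases of all irreducible modules (Theorem \ref{thm:semi}).

The proofs use no character formulas. They rest on a closed formula for the matrix elements of $a(x)$ and the opposite current $a^*(y)$. For the vacuum, with $\beta=\beta(k,r)$ and $N\ge r$, it reads
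\begin{multline*}
\prod_i(-y_i)^N\prod_{i,j}(1-x_i/y_j)^{-\beta}\,
\bra0a^*(y_1)\cdots a^*(y_n)a(x_1)\cdots a(x_n)\ket0\\
=\sum_{\la\ \mathrm{admissible}}b_\la\prod_{i=1}^n\prod_{j=0}^{N-1}(\la_{n+1-i}+i\beta+j)\;P_\la(x)P_\la(y^{-1}).
\end{multline*}
Here $b_\la$ is the coefficient in the Cauchy identity, and every term of the sum is non-zero. One step in the derivation is the observation that correlators of Miura operators are Calogero--Sutherland Hamiltonians. This observation is due to Gaiotto and Rap\v c\'ak \cite{GR}; see also \cite{GRZ}.

Section \ref{sec:2} deals only with symmetric polynomials and studies the series on the right. Section \ref{sec:3} contains the main theorems and their proofs. Section \ref{sec:4} is devoted to the case $N=r$.

\section{The Cauchy kernel at negative rational coupling constant}\label{sec:2}

\subsection{Jack polynomials}
We follow the conventions of \cite[\S2.1]{FJMM}. The facts recalled here are in \cite[Ch.~VI]{Mac}, where the parameter is $\alpha=1/\beta$.

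Let $\La_n=\C[x_1,\dots,x_n]^{S_n}$, and let $\pi_n$ be the set of partitions with $n$ non-negative parts. The parts of $\la\in\pi_n$ in increasing order are denoted by
\[
\bar\la_i=\la_{n+1-i}.
\]
We write $m_\la$, $e_m$, $p_m$ for the monomial, elementary and power sum symmetric polynomials. We set $l_m=\sum_ix_i^{m+1}\partial_i$, $\Delta=\prod_{i<j}(x_i-x_j)$ and $(t)_m=t(t+1)\cdots(t+m-1)$.

The Sekiguchi operators and the Calogero--Sutherland Hamiltonian,
\begin{align*}
S(t)&=\Delta^{-1}\det\bigl[x_i^{n-j}(x_i\partial_i+(n-j)\beta+t)\bigr]_{1\le i,j\le n},\\
H&=\sum_i(x_i\partial_i)^2+\beta\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j),
\end{align*}
act on $\La_n$ and commute. For indeterminate $\beta$ their joint eigenvectors are the Jack polynomials $P_\la\in m_\la+\sum_{\mu<\la}\C(\beta)m_\mu$, where $<$ is the dominance order. The eigenvalues are
\begin{equation}\label{eigen}
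s_\la(t)=\prod_{i=1}^n(t+\bar\la_i+(i-1)\beta),\qquad
\varepsilon_\la=\sum_{i=1}^n\la_i(\la_i+(n+1-2i)\beta).
\end{equation}
A subscript on $S$ indicates the variables. With $\y=y_1\cdots y_n$ and $z_i=1/y_i$, the determinant gives
\begin{equation}\label{shift}
S_y(t)\,\y^s=\y^sS_y(t+s),\qquad S_y(t)=(-1)^nS_z(-t-(n-1)\beta).
\end{equation}

We need three identities over $\C(\beta)$. The first is the Cauchy identity
\begin{gather}
\Omega(x,z):=\prod_{i,j}(1-x_iz_j)^{-\beta}=\sum_\la b_\la P_\la(x)P_\la(z),\label{cauchy}\\
b_\la=\prod_{(i,j)\in\la}\frac{(\la'_j-i+1)\beta+\la_i-j}{(\la'_j-i)\beta+\la_i-j+1}.\label{b}
\end{gather}
The sets $x,z$ may have different sizes, and the length of $\la$ is bounded by both. The second is the branching rule: the coefficient of any power of $x_n$ in $P_\la$ is a combination of $P_\mu(x_1,\dots,x_{n-1})$ with $\bar\mu_i\ge\bar\la_i$ for $1\le i\le n-1$. The third is the Pieri rule: $e_mP_\mu$ is a combination of $P_\la$ with $\la_i-\mu_i\in\{0,1\}$ for all $i$. For $m=1$ and $\la_j=\mu_j+1$ the coefficient is
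\begin{equation}\label{pieri}
\prod_{i<j}\frac{(j-i-1)\beta+\mu_i-\mu_j}{(j-i)\beta+\mu_i-\mu_j}\cdot
\frac{(j-i+1)\beta+\la_i-\la_j}{(j-i)\beta+\la_i-\la_j}.
\end{equation}

Wick's theorem will produce $S(t)$ in a different form, which is known (cf.\ \cite{OS,GR}). We include a proof. A \emph{matching} of a finite set is a possibly empty collection of disjoint pairs of its elements. Put
\[
D(t)=\sum_{M}\ \prod_{\{i,j\}\in M}\frac{\beta(\beta-1)}{(y_i-y_j)^2}
\prod_{i\ \mathrm{unmatched}}\Bigl(\partial_i+\frac t{y_i}\Bigr),
\]
where $M$ runs over the matchings of $\{1,\dots,n\}$.

\begin{lem}\label{lem:match}
$\Delta^{-\beta}D(t)\Delta^{\beta}=\y^{-1}S_y(t)$.
\end{lem}
\begin{proof}
After conjugation by $\y^t$ we may assume $t=0$. For $A\subset\{1,\dots,n\}$ put $\partial_A=\prod_{i\in A}\partial_i$. Multilinearity of the determinant in its rows gives
\[
\y^{-1}S_y(0)=\sum_A\beta^{|A|}\Delta^{-1}(\partial_A\Delta)\,\partial_{A^c}.
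\]
Let $Z_A(p,q)$ be the sum over the matchings of $A$ in which a pair $\{i,j\}$ has weight $p(y_i-y_j)^{-2}$ and an unmatched $i$ has weight $q\,\partial_i\log\Delta$. Since $\partial_i\partial_j\log\Delta=(y_i-y_j)^{-2}$ for $i\ne j$, we have $\Delta^{-q}\partial_A(\Delta^q)=Z_A(q,q)$. Hence the coefficient of $\partial_{A^c}$ in $\Delta^{-\beta}D(0)\Delta^\beta$ is
\[
Z_A(\beta(\beta-1)+\beta,\beta)=\beta^{|A|}Z_A(1,1)=\beta^{|A|}\Delta^{-1}(\partial_A\Delta).\qedhere
\]
\end{proof}

\subsection{Admissible partitions}
Write $\beta_0=\beta(k,r)$ and $I_n=I^{(k,r)}_n$. We take the following results from \cite[Lemmas 2.1 and 2.3, Theorem 3.1, Proposition 3.2]{FJMM}.

\begin{prop}\label{prop:FJMM}
If $\la$ is admissible, then $P_\la$ is regular at $\beta_0$, and the numerator of \eqref{b} does not vanish there. The space $I_n$ is an ideal of $\La_n$. The coefficient of any power of $x_n$ in an element of $I_n$ lies in $I_{n-1}$.
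\end{prop}

By coprimality, a relation $p\beta_0+q=0$ with $p,q\in\Z$ forces $p=(k+1)s$ and $q=(r-1)s$ with $s\in\Z$. On the other hand, for admissible $\la$ and $s\ge1$,
\begin{equation}\label{gap}
\la_i-\la_j\ge rs\qquad\text{if}\quad j-i\ge(k+1)s-1.
\end{equation}
Therefore an admissible $\la$ satisfies
\begin{equation}\label{nonzero}
p\beta_0+\la_i-\la_j\ne0\qquad(i<j,\quad 0<p\le j-i+1).
\end{equation}

The next lemma allows us to specialize expansions in which some of the Jack polynomials have poles. Its first step is the argument of \cite[Proposition 2.6]{FJMM}.

\begin{lem}\label{lem:spec}
Let $f=\sum_\mu f_\mu(\beta)P_\mu\in\C(\beta)\otimes\La_n$ be regular at $\beta_0$.
\begin{enumerate}
\item If $\la$ is admissible, or if $n=k+1$ and $\la$ is arbitrary, then $P_\la$ and $f_\la$ are regular at $\beta_0$.
\item If $f|_{\beta_0}\in I_n$, then $f|_{\beta_0}=\sum_{\la\ \mathrm{admissible}}f_\la(\beta_0)P_\la|_{\beta_0}$.
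\end{enumerate}
\end{lem}
\begin{proof}
Take $\la$ as in (i), and suppose that $s_\mu(t)=s_\la(t)$ at $\beta_0$ for some $\mu\in\pi_n$. Then $\mu_i=\la_{w(i)}+(i-w(i))\beta_0$ for some $w\in S_n$, and so $w(i)\equiv i \bmod k+1$. For $n=k+1$ this gives $w=1$. Let $\la$ be admissible and assume $w(i)>w(i+1)$ for some $i$. Then $w(i)-w(i+1)=(k+1)s-1$ with $s\ge1$, and \eqref{gap} yields
\[
\mu_i-\mu_{i+1}=\la_{w(i)}-\la_{w(i+1)}+(r-1)s<0,
\]
which is absurd. Thus $\mu=\la$ in both cases.

It follows that for a suitable $t\in\C$ the operator
\[
E_\la=\prod_{|\mu|=|\la|,\ \mu\ne\la}\frac{S(t)-s_\mu(t)}{s_\la(t)-s_\mu(t)}
\]
on polynomials of degree $|\la|$ is regular at $\beta_0$. Extend it by zero in the other degrees. We have $E_\la m_\la=P_\la$ and $E_\la f=f_\la P_\la$, which proves (i). For admissible $\la,\mu$ the identity $E_\la P_\mu=\delta_{\la\mu}P_\la$ persists at $\beta_0$. Applying $E_\la$ to the expansion of $f|_{\beta_0}$ in the basis of $I_n$, we get (ii).
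\end{proof}

Apply (i) to the coefficient of $z^\la$ in \eqref{cauchy}. Together with Proposition \ref{prop:FJMM} it shows that
\begin{equation}\label{bne0}
b_\la(\beta_0)\ne0,\infty\qquad\text{for admissible }\la.
\end{equation}

Membership in $I_n$ can be tested on $k+1$ variables, by a leading term argument of the kind used in \cite{FJMM2}.

\begin{lem}\label{lem:local}
Let $n\ge k+1$. A polynomial $f\in\La_n$ lies in $I_n$ if and only if all its coefficients with respect to $x_{k+2},\dots,x_n$ lie in $I_{k+1}$.
\end{lem}
\begin{proof}
Necessity follows from Proposition \ref{prop:FJMM}. Conversely, let $f\ne0$ be homogeneous and satisfy the condition, and let $m_\la$ be its lexicographically leading term. Fix $i\le n-k$. The coefficient $g$ of $\prod_{j\notin[i,i+k]}x_j^{\la_j}$ in $f$ lies in $I_{k+1}$ and contains $m_\rho$, where $\rho=(\la_i,\dots,\la_{i+k})$. Adjoining the same parts to two partitions preserves their lexicographic order, so $m_\rho$ is the leading term of $g$. Hence $\rho$ is admissible. As $i$ is arbitrary, $\la$ is admissible. Now subtract a multiple of $P_\la$ from $f$ and repeat.
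\end{proof}

\begin{lem}\label{lem:gen}
Let $\beta=\beta_0$, and let $K\subset\La_n$ be an ideal with $HK\subset K$. If $\mu\subset\la$ are admissible and $P_\mu\in K$, then $P_\la\in K$.
\end{lem}
\begin{proof}
Adding a node to $\mu$ in the first row where it differs from $\la$ gives an admissible partition. So we may assume $|\la|=|\mu|+1$. By Lemma \ref{lem:spec}(ii), $e_1P_\mu$ is the sum of the admissible terms of the Pieri rule. The coefficient \eqref{pieri} of $P_\la$ is non-zero, by \eqref{nonzero} and because $\mu_{j-1}>\mu_j$ when $j>1$. The eigenvalues of $H$ on the terms with a node added in rows $i<j$ differ by $2((j-i)\beta_0+\mu_i-\mu_j)\ne0$. Hence a polynomial in $H$ extracts $P_\la$.
\end{proof}

\subsection{Specialization of the kernel $\Phi_n$}
Fix $N\ge2$ and $u=(u_1,\dots,u_N)\in\C^N$. Put
\[
\chi(t)=\prod_{j=1}^N(t-u_j),\qquad
\chi_\la=\prod_{i=1}^n\chi(\bar\la_i+(i-1)\beta).
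\]
For two sets $x,z$ of $n$ variables define
\begin{equation}\label{Phi}
\Phi_n(x,z)=S_z(-u_1)\cdots S_z(-u_N)\,\Omega(x,z).
\end{equation}
The coefficients of this power series are polynomials in $\beta$. Over $\C(\beta)$ we have
\begin{equation}\label{Phigen}
\Phi_n(x,z)=\sum_{\la\in\pi_n}b_\la\chi_\la P_\la(x)P_\la(z).
\end{equation}

Let $\beta=\beta_0$. We call $u$ \emph{integrable} if there are integers $k_m$ with
\begin{equation}\label{int}
0\le k_0\le\dots\le k_{r-1}\le k,\qquad \chi(m+k_m\beta_0)=0\quad(0\le m\le r-1).
\end{equation}
The numbers $m+i\beta_0$ ($m\in\Z$, $0\le i\le k$) are distinct. So \eqref{int} means that $\prod_m(t-m-k_m\beta_0)$ divides $\chi(t)$. We shall see that this is exactly the condition for the non-admissible terms of \eqref{Phigen} to disappear at $\beta_0$. The reason is the following identity, which holds for every $\beta$.

\begin{lem}\label{lem:vanish}
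Let $\beta\in\C$, $r\ge1$ and $0\le k_0\le\dots\le k_{r-1}\le k<n$ be arbitrary. Let $q(z_1,\dots,z_n)$ be a symmetric polynomial of degree at most $r-1$ in each variable, and let $x''$ be a set of $n-k-1$ variables. Then
\[
\prod_{m=0}^{r-1}S_z(-m-k_m\beta)\,\bigl(q(z)\,\Omega(x'',z)\bigr)=0.
\]
\end{lem}
\begin{proof}
For fixed $q$ the coefficients of the left side are polynomials in $\beta$, so we may work over $\C(\beta)$. By \eqref{cauchy}, $\Omega(x'',z)$ involves only $P_\mu(z)$ with $\bar\mu_{k+1}=0$. The polynomial $q$ has degree at most $r-1$ in $e_1,\dots,e_n$. By the Pieri rule the product involves only $P_\la(z)$ with $\bar\la_{k+1}\le r-1$.

For such $\la$, the map $m\mapsto\bar\la_{k_m+1}$ is a weakly increasing map of $\{0,\dots,r-1\}$ to itself. It therefore has a fixed point $m$. For this $m$, the factor with $i=k_m+1$ in $s_\la(-m-k_m\beta)$ is zero.
\end{proof}

\begin{prop}\label{prop:kernel}
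Let $\beta=\beta_0$. If $u$ is integrable, then for all $n$
\begin{equation}\label{Phispec}
\Phi_n(x,z)=\sum_{\la\in\pi_n\ \mathrm{admissible}}b_\la\chi_\la P_\la(x)P_\la(z).
\end{equation}
Conversely, if all coefficients of $\Phi_{k+1}$ with respect to $z$ lie in $I_{k+1}$, then $u$ is integrable.
\end{prop}
\begin{proof}
Let $u$ be integrable. By \eqref{Phigen} and Lemma \ref{lem:spec}(ii), it is enough to show that the coefficients of $\Phi_n$ with respect to $z$ lie in $I_n$. This is trivial for $n\le k$. For $n>k$ write $x=(x',x'')$ with $x'=(x_1,\dots,x_{k+1})$. By Lemma \ref{lem:local} we have to prove $\xi(\Phi_n)=0$, where $\xi$ is any homogeneous linear form on $\La_{k+1}$ that vanishes on $I_{k+1}$, applied in the variables $x'$.

By \eqref{cauchy},
\[
\Omega(x',z)=\prod_{j=1}^n\sum_{m\ge0}\frac{(\beta)_m}{m!}P_{(m)}(x')z_j^m .
\]
For $m\ge r$ the partition $(m,0,\dots,0)\in\pi_{k+1}$ is admissible. Since $I_{k+1}$ is an ideal, the symmetric polynomial $q(z)=\xi(\Omega(x',z))$ has degree at most $r-1$ in each variable. Therefore
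\[
\xi(\Phi_n)=S_z(-u_1)\cdots S_z(-u_N)\bigl(q(z)\Omega(x'',z)\bigr)=0
\]
by \eqref{int} and Lemma \ref{lem:vanish}.

For the converse let $n=k+1$. By Lemma \ref{lem:spec}(i), both \eqref{cauchy} and \eqref{Phigen} specialize term by term. If $\la_1\le r-1$, then $\la$ is not admissible, and $b_\la\ne0$ because $\la_i-j<r-1$ in \eqref{b}. So the hypothesis gives $\chi_\la=0$ for all such $\la$.

Put $\rho_0=0$, and for $1\le i\le k+1$ let $\rho_i$ be the least integer $m\ge\rho_{i-1}$ with $\chi(m+(i-1)\beta_0)\ne0$. The partition with $\bar\la_i=\rho_i$ has $\chi_\la\ne0$, hence $\rho_{k+1}\ge r$. For $0\le m\le r-1$ define $k_m$ by $\rho_{k_m}\le m<\rho_{k_m+1}$. Then \eqref{int} holds.
\end{proof}

\section{Spaces of correlation functions and their properties}\label{sec:3}

\subsection{The algebra $\V$}
Let $N\ge2$ and $\beta\in\C\setminus\{0\}$. Let $\mathfrak h$ be the space with basis $\alpha_1,\dots,\alpha_N,c$ and symmetric bilinear form
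\begin{equation}\label{form}
(\alpha_i,\alpha_j)=\beta(\beta-1)\delta_{ij}+\beta,\qquad(\alpha_i,c)=-\beta,\qquad(c,c)=0.
\end{equation}
To $h\in\mathfrak h$ we attach the current $h(x)=\sum_m h_mx^{-m-1}$, with $[h_m,h'_l]=m(h,h')\delta_{m+l,0}$. For $u\in\C^N$ let
\[
\F(u)=\C[\alpha_{j,-m},c_{-m}\mid 1\le j\le N,\ m>0]\otimes\C[e^{\pm c}]\,v
\]
be the Fock space with $h_mv=0$ for $m>0$, $[h_0,e^c]=(h,c)e^c$, and
\[
c_0v=0,\qquad \alpha_{j,0}v=\theta_jv,\qquad\theta_j=u_j+\beta+j-1.
\]
It is graded by \emph{degree} and \emph{charge}: $v$, $h_{-m}$ and $e^c$ have bidegrees $(0,0)$, $(m,0)$ and $(0,1)$. The choice
\begin{equation}\label{uvac}
u^0_j=1-j-\beta,\qquad\chi(t)=(t+\beta)_N,
\end{equation}
makes all $\theta_j$ zero. Then $\F(u^0)$ is a vertex algebra with vacuum $\ket0=v$, and each $\F(u)$ is a module over it. Let $e^{\pm c}(x)$ be the usual vertex operators, and set
\begin{align*}
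a(x)&=e^c(x)=\sum_{m\in\Z}a_mx^m,\\
a^*(y)&={:}\bigl((\partial+\alpha_N(y))\cdots(\partial+\alpha_1(y))\,1\bigr)\,e^{-c}(y){:},\\
J&=-\frac1{N\beta}\bigl(\alpha_1+\dots+\alpha_N+(N+\beta-1)c\bigr).
\end{align*}
We have $(J,\alpha_j)=0$ and $(J,c)=1$. Consequently
\begin{equation}\label{Ja}
[a(x),a(y)]=0,\qquad[J_m,a(x)]=x^ma(x),\qquad[J_m,a^*(y)]=-y^ma^*(y).
\end{equation}

Let $\V\subset\F(u^0)$ be the vertex subalgebra generated by $a,a^*,J$. This is the algebra $W^{(2)}_N$ of Feigin and Semikhatov \cite{FSe} at level
\[
\ell=1-N-1/\beta.
\]
In the notation of \cite{GK} we have $c=Y$ and $\alpha_j=-\beta(Q+A_1+\dots+A_{j-1})$, and $a,a^*,J$ are the generators called $E,F,H$ there, up to a factor in $a^*$.

The following facts are proved in \cite{G,GK}; see also \cite{F}. The subregular $W$-algebra $\W=\W^\ell(\mathfrak{sl}_N,f_{\rm sub})$ is realized as a subalgebra of $\F(u^0)$. It is strongly generated by $a,a^*,J$ and one element of charge $0$ in each degree $2,\dots,N-1$. For $\beta\ne1$ it has a Virasoro current, whose modes $L_m$ have bidegree $(-m,0)$ and satisfy
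\begin{equation}\label{La}
[L_m,a(x)]=\bigl(x^{m+1}\partial+\tfrac N2(m+1)x^m\bigr)a(x).
\end{equation}
The degree on $\W$ is then $L_0-\frac N2J_0$. It is known that $a,a^*$ generate $\W$ for almost all levels \cite{FSe,G}. We need the following precise form.

\begin{lem}\label{lem:VW}
Let $\beta\notin\{-1,\dots,2-N\}$, and let $U_m$ be the coefficient of $y^{m-N}$ in $a^*(y)a_0\ket0$. Then $\V=\W$, and $a,a^*,U_1,\dots,U_{N-1}$ are strong generators.
\end{lem}
\begin{proof}
The vector $U_m$ has bidegree $(m,0)$. Filter the charge $0$ part of $\F(u^0)$ by the number of oscillators. The associated graded algebra is the ring of differential polynomials on $\mathfrak h^*$. The part of $U_m$ with $m$ oscillators is a polynomial in the $h_{-1}$. Modulo $c_{-1}$ it is the coefficient of $y^{m-N}$ in $y^\beta\prod_j(\partial+\alpha_{j,-1})\,y^{-\beta}$, namely
\begin{equation}\label{symbol}
(-1)^{N-m}(\beta)_{N-m}\,e_m(\alpha_{1,-1},\dots,\alpha_{N,-1}).
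\end{equation}
So the symbols of $U_1,\dots,U_{N-1}$ are algebraically independent. By the Jacobian criterion they remain so together with all their derivatives. Hence the ordered monomials in the $\partial^iU_m$ are linearly independent. Since $a^*$ has degree $N$, the charge $0$ part of $\W$ in each degree less than $N$ is spanned by equally many monomials. Thus the monomials in the $\partial^iU_m$ span it, and both claims follow.
\end{proof}

\subsection{The spaces $G_n(u)$}
Let $\A$ be the algebra generated by the modes of $a,a^*,J$. For $X\in\A$ let $\langle X\rangle$ be the coefficient of $v$ in $Xv$. The vectors $Yv$ with $\langle XY\rangle=0$ for all $X\in\A$ form the largest proper graded submodule of $\A v\subset\F(u)$. We denote the quotient by $L(u)$. In particular $V=L(u^0)$ is the simple graded quotient of the vertex algebra $\V$.

Since $a_mv=0$ for $m<0$, we obtain graded subspaces of $\La_n$,
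\[
G_n(u)=\{\bra\psi a(x_1)\cdots a(x_n)v\mid\bra\psi\in L(u)^*\},\qquad G_n=G_n(u^0),
\]
where $L(u)^*$ is the graded dual.

\begin{thm}\label{thm:vac}
Let $N\ge2$, $\beta\ne0$ and $n\ge1$.
\begin{enumerate}
\item If $\beta=\beta(k,r)$ with $r\le N$, then $G_n=I^{(k,r)}_n$.
\item If $\beta\in\{-1,\dots,1-N\}$, then $G_n=0$.
\item In all other cases $G_n=\La_n$.
\end{enumerate}
\end{thm}

The main statement is (i). For $\beta\ne1$, parts (ii) and (iii), and the single relation $a(x)^{k+1}=0$ in case (i), also follow from the results of Fehily \cite[\S5]{F}.

For $\beta=\beta(k,r)$ and $u\in\C^N$ define $\nu_1,\nu_2,\dots$ recursively: $\nu_i$ is the least integer $m\ge0$ such that
\begin{equation}\label{nu}
m\ge\nu_{i-1}\ \text{ if }i>1,\qquad m\ge\nu_{i-k}+r\ \text{ if }i>k,\qquad\chi(m+(i-1)\beta)\ne0.
\end{equation}

\begin{thm}\label{thm:mod}
Let $\beta=\beta(k,r)$ and $N\ge r$.
\begin{enumerate}
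\item If $u$ is integrable, then for all $n$
\begin{equation}\label{main}
G_n(u)=\Span\{P_\la\mid\la\in\pi_n\text{ admissible},\ \bar\la_i\ge\nu_i\ (1\le i\le n)\}.
\end{equation}
\item If $G_{k+1}(u)\subset I^{(k,r)}_{k+1}$, then $u$ is integrable. This is the case whenever $L(u)$ is a module over $V$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{sec:proof}. We first record what they say about the principal subspace $W(u)=\C[a_0,a_1,\dots]\,v\subset L(u)$.

\begin{prop}\label{prop:basis}
Let $\beta=\beta(k,r)$ and $N\ge r$. For integrable $u$, the vectors $a_{\la_1}\cdots a_{\la_n}v$, with $n\ge0$ and $\la$ as in \eqref{main}, form a basis of $W(u)$. The annihilator of $\ket0\in V$ in $\C[a_0,a_1,\dots]$ is generated by forms of degree $k+1$ in the $a_m$.
\end{prop}
\begin{proof}
The space $G_n(u)$ is dual to the charge $n$ part of $W(u)$. The pairing of $f$ with $a_{\la_1}\cdots a_{\la_n}v$ is the coefficient of $m_\la$ in $f$. So the listed vectors pair unitriangularly with the basis \eqref{main}. By Theorem \ref{thm:vac}(i), the second claim is the dual form of Lemma \ref{lem:local}.
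\end{proof}

\subsection{Proof of Theorems \ref{thm:vac} and \ref{thm:mod}}\label{sec:proof}
By Wick's theorem, the series
\[
\langle a^*(y_1)\cdots a^*(y_n)a(x_1)\cdots a(x_n)\rangle
\]
is the expansion of a rational function $F_n(x,y)$, with poles at most at $y_i=0$, $y_i=y_j$ and $y_i=x_j$. Any other ordering of the currents gives the expansion of the same function in the corresponding domain. We begin by computing $F_n$.

\begin{prop}\label{prop:F}
For all $\beta\ne0$ and $u\in\C^N$, the Taylor expansion of $F_n$ at $x=0$ is
\[
F_n(x,y)=(-1)^{nN}\y^{-N}\,\Omega(x,z)^{-1}\Phi_n(x,z),\qquad z_i=1/y_i.
\]
\end{prop}
\begin{proof}
Place the currents $a^*$ at points $w_1,\dots,w_n$. Since $(c,c)=0$ and $c_0v=0$, the exponentials contract only with the $\alpha_j$. We can therefore state Wick's theorem as follows.

For each $i$ introduce formal Gaussian fields $\alpha^{(i)}_j(y_i)$, $1\le j\le N$, regarded as Taylor series at $y_i=w_i$. Their means are $\theta_j/y_i+\eta_i(y_i)$, where
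\[
\eta_i(y)=-\sum_{l}\frac\beta{y-x_l}+\sum_{l\ne i}\frac\beta{y-w_l}.
\]
The covariance of $\alpha^{(i)}_j(y_i)$ and $\alpha^{(l)}_{j'}(y_l)$ is $(\alpha_j,\alpha_{j'})(y_i-y_l)^{-2}$ for $i\ne l$. It is zero for $i=l$, because $a^*$ is normally ordered. Let $\mathbb E$ be the expectation defined from these data by Wick's rule. Then
\[
F_n(x,w)=\mathbb E[Q_N\cdots Q_1\,1]\big|_{y=w},\qquad Q_j=\prod_{i=1}^n\bigl(\partial_{y_i}+\alpha^{(i)}_j(y_i)\bigr).
\]

In view of \eqref{form} we may write
\[
\alpha^{(i)}_j=\theta_j/y_i+B^{(i)}_j+C^{(i)},
\]
where the families $B_1,\dots,B_N,C$ are independent. Here $B_j$ has mean zero and covariance $\beta(\beta-1)(y_i-y_l)^{-2}$, while $C$ has means $\eta_i$ and covariance $\beta(y_i-y_l)^{-2}$, again only for $i\neq l$. Put
\[
T=\exp\sum_i\int_{w_i}^{y_i}C^{(i)}(s)\,ds,
\]
a formal power series in the $y_i-w_i$. We have $\partial_{y_i}+C^{(i)}=T^{-1}\partial_{y_i}T$, and $T=1$ at $y=w$. Hence we may delete $C$ from all the $Q_j$, provided that we apply them to $T$ instead of $1$. The expectation of the resulting $j$-th operator is $D(\theta_j)$. By independence,
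\[
F_n(x,w)=D(\theta_N)\cdots D(\theta_1)\,\mathbb E[T]\,\big|_{y=w}.
\]

Set $\Pi(y)=\prod_{i,l}(y_i-x_l)^{-\beta}$. The means and the covariances of $C$ contribute to $\mathbb E[T]$ the respective factors
\[
\frac{\Pi(y)}{\Pi(w)}\prod_{i<l}\Bigl(\frac{(y_i-w_l)(w_i-y_l)}{(w_i-w_l)^2}\Bigr)^{\beta},
\qquad
\prod_{i<l}\Bigl(\frac{(y_i-y_l)(w_i-w_l)}{(y_i-w_l)(w_i-y_l)}\Bigr)^{\beta}.
\]
Thus $\mathbb E[T]=\Delta(y)^\beta\Pi(y)/(\Delta(w)^\beta\Pi(w))$. Lemma \ref{lem:match} now gives
\[
F_n(x,y)=\Pi^{-1}\,\y^{-1}S_y(\theta_N)\cdots\y^{-1}S_y(\theta_1)\,\Pi .
\]
Finally $\Pi=\y^{-n\beta}\Omega(x,z)$. When we move the powers of $\y$ to the left by \eqref{shift}, the $j$-th operator becomes $S_y(\theta_j-j+1-n\beta)=(-1)^nS_z(-u_j)$.
\end{proof}

These functions determine all correlation functions. Let $C_n\subset\La_n$ be the span of the coefficients of $\Phi_{n+p}(x,z)$ with respect to $x_{n+1},\dots,x_{n+p}$ and $z$, taken for all $p\ge0$.

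\begin{prop}\label{prop:red}
For all $\beta\ne0$ and $u\in\C^N$, $G_n(u)$ is the ideal generated by $C_n$.
\end{prop}
\begin{proof}
By the definition of $L(u)$, the space $G_n(u)$ is spanned by $\langle Xa(x_1)\cdots a(x_n)\rangle$ with $X\in\A$. Using \eqref{Ja}, move the modes $J_m$ in $X$ to the left for $m\le0$ and to the right for $m>0$. The former contribute scalars, and the latter multiply the result by $p_m$. So $G_n(u)$ is the ideal generated by the functions for which $X$ is a monomial in modes of $a$ and $a^*$. By charge conservation, such an $X$ contains $p$ modes of $a$ and $n+p$ modes of $a^*$, for some $p\geq0$. The generators are therefore the coefficients of the expansions of $F_{n+p}$ in the domains where $x_1,\dots,x_n$ are the smallest variables.

Let $\xi$ be a homogeneous linear form on $\La_n$. Applied to the Taylor series of $F_{n+p}$ in $x_1,\dots,x_n$, it gives a rational function of the other variables. If one expansion of this function vanishes, then all do. Hence the span of the coefficients does not depend on the domain, and we may use the expansion of Proposition \ref{prop:F}. The factor $\Omega^{-1}$ does not affect the ideal, since both $\Omega$ and $\Omega^{-1}$ have coefficients in $\La_n$.
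\end{proof}

Let $\beta=\beta(k,r)$ and let $u$ be integrable. By \eqref{Phispec} and \eqref{bne0}, $C_n$ is then spanned by the coefficients, with respect to $x_{n+1},\dots,x_{n+p}$, of the polynomials
\begin{equation}\label{gens}
P_\la(x_1,\dots,x_{n+p}),\qquad p\ge0,\quad\la\in\pi_{n+p}\text{ admissible},\quad\chi_\la\ne0.
\end{equation}

\begin{prop}\label{prop:H}
If $\beta=\beta(k,r)$ and $u$ is integrable, then $HG_n(u)\subset G_n(u)$.
\end{prop}
\begin{proof}
Since $\beta\notin\Z$, Lemma \ref{lem:VW} shows that the $L_m$ act on $L(u)$. For $m\ge0$ we have $L_mv\in\C v$, and so \eqref{La} gives $l_mG_n(u)\subset G_n(u)$.

Expand the Hamiltonian in $n+p$ variables for small $x_1,\dots,x_n$. It takes the form
\[
H+H''-\beta\sum_{j>n}\Bigl(l_0-nx_j\partial_j+2\sum_{m\ge1}x_j^{-m}(l_m-p_mx_j\partial_j)\Bigr).
\]
Here $H,l_m,p_m$ refer to $x_1,\dots,x_n$, and $H''$ is the Hamiltonian in the other variables. Apply this operator to an eigenvector \eqref{gens} and compare coefficients. We get
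\[
HC_n\subset C_n+\sum_{m\ge0}l_mC_n+\sum_{m\ge1}p_mC_n\subset G_n(u).
\]
Since $H(p_mf)=p_mHf+2m\,l_mf+(Hp_m)f$, the set of $f\in G_n(u)$ with $Hf\in G_n(u)$ is an ideal. It contains $C_n$, so it equals $G_n(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}\,{\rm(i)}]
Let $K_n$ be the right side of \eqref{main}. By Proposition \ref{prop:FJMM} and Lemma \ref{lem:spec}(ii), the Pieri and branching rules for admissible partitions hold at $\beta(k,r)$ with only the admissible terms retained. Hence $K_n$ is an ideal, and the coefficients with respect to $x_n$ of elements of $K_n$ lie in $K_{n-1}$.

If $\la$ is admissible and $\chi_\la\ne0$, then $\bar\la_i\ge\nu_i$ by \eqref{nu} and induction on $i$. So the polynomials \eqref{gens} lie in $K_{n+p}$. This gives $C_n\subset K_n$, and $G_n(u)\subset K_n$ by Proposition \ref{prop:red}.

The partition $\mu=(\nu_n,\dots,\nu_1)$ is admissible and has $\chi_\mu\ne0$, so $P_\mu\in G_n(u)$. The opposite inclusion now follows from Proposition \ref{prop:H} and Lemma \ref{lem:gen}.
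\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
Here $\chi(t)=(t+\beta)_N$ and $\chi_\la=\prod_i(\bar\la_i+i\beta)_N$.

(i) Since $-\beta=r-1+k\beta$, the roots of $\chi$ are $m+k\beta$ with $r-N\le m\le r-1$. So $u^0$ is integrable, with all $k_m=k$. A factor $(\bar\la_i+i\beta)_N$ can vanish only if $i=(k+1)s$ and $\bar\la_i\le(r-1)s$ for some $s\ge1$. For admissible $\la$ this contradicts \eqref{gap}. Thus every admissible $P_\la$ occurs in \eqref{gens}, and $I^{(k,r)}_n\subset G_n$. The other inclusion is contained in \eqref{main}.

(ii) Write $\beta=1-r$ with $2\le r\le N$. Then $\chi$ vanishes at $0,\dots,r-1$, and $\Omega(x_1,z)=\prod_j(1-x_1z_j)^{r-1}$. Lemma \ref{lem:vanish} with $k=0$ shows that $\Phi_n=0$ for all $n\ge1$. Now apply Proposition \ref{prop:red}.

(iii) The constant term of $\Phi_n$ is $\prod_{i=1}^n(i\beta)_N$. It can vanish only if $\beta=-j/i$ with $1\le j\le N-1$, and such $\beta$ falls under (i) or (ii). Hence $1\in C_n$.
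\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}\,{\rm(ii)}]
The first claim follows from Propositions \ref{prop:red} and \ref{prop:kernel}. For the second, let $\xi$ be a homogeneous linear form on $\La_{k+1}$ that vanishes on $I^{(k,r)}_{k+1}$. By Theorem \ref{thm:vac}(i), the vector $\xi(a(x_1)\cdots a(x_{k+1})\ket0)$ is zero in $V$. So the corresponding field $\xi(a(t+x_1)\cdots a(t+x_{k+1}))$ vanishes on every $V$-module. Applying it to $v$ and setting $t=0$, we find that $\xi$ vanishes on $G_{k+1}(u)$.
\end{proof}

\section{Special cases}\label{sec:4}

\subsection{The case $N=r$}
In this subsection and the next, $\beta=\beta(k,r)$ and $N=r$. By Lemma \ref{lem:VW}, $V$ is the simple subregular $W$-algebra of $\mathfrak{sl}_r$ at level $-r+(k+r)/(r-1)$. We use two known results about it.

First, by \cite{CL} (see \cite[\S1.1]{CGNS} for a statement covering all $k\ge1$),
\begin{equation}\label{CL}
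V\simeq\bigoplus_{i=0}^{k-1}M_i\otimes V_{\frac{ri}{\sqrt{kr}}+\sqrt{kr}\,\Z}.
\end{equation}
Here $M_0$ is the rational vertex algebra of the minimal series $(k+1,k+r)$ of $W_k$, understood as $\C$ if $k=1$. The $M_i$ are simple currents for $M_0$, and $V_{\sqrt{kr}\,\Z}$ is a lattice vertex algebra extending the Heisenberg algebra of $J$. Second, $V$ has exactly $\binom{k+r-1}{k}$ irreducible modules; see \cite{AvE} and \cite[Main Theorem 1]{CGNS}.

The vector $a_0\ket0$ has the lowest weight among the vectors of charge $1$. Hence $a(x)$ is the primary field of $M_1$ multiplied by the bosonic vertex operator of momentum $\sqrt{r/k}$. For $k=2$ this is the current of \cite{FJM}. Theorem \ref{thm:vac}(i) thus becomes the statement conjectured in \cite[\S4.3]{FJMM}.

\begin{thm}\label{thm:conj}
For all coprime $k+1,r-1$ and all $n$, the ideal $I^{(k,r)}_n$ is the space of correlation functions \eqref{corr} of the abelian current $a(x)$ in the vertex algebra \eqref{CL}.
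\end{thm}

We turn to modules. For a sequence $\bk$ of integers $0\le k_0\le\dots\le k_{r-1}=k$, let $L_\bk$ be the module $L(u)$ with $u_{m+1}=m+k_m\beta$.

\begin{lem}\label{lem:all}
The $L_\bk$ are precisely the irreducible $V$-modules.
\end{lem}
\begin{proof}
An irreducible $V$-module $M$ is a finite sum of irreducible modules over $M_0\otimes V_{\sqrt{kr}\,\Z}$. The lowest value of $L_0$ grows quadratically with the charge. So $L_0-\frac r2J_0$ is bounded below on $M$ and has finite-dimensional eigenspaces. Let $M'$ be the part of lowest charge in its lowest eigenspace.

Consider the modes of the strong generators in Lemma \ref{lem:VW}. Call a vector of a $\V$-module \emph{highest} if it is killed by the modes of negative degree and by the degree $0$ mode of $a^*$. All vectors of $M'$ are highest. Let $o_m$ be the degree $0$ mode of $U_m$. By Poincar\'e--Birkhoff--Witt reordering, any polynomial $X$ in the modes of bidegree $(0,0)$ acts on highest vectors as an ordered polynomial $f_X(o_1,\dots,o_{r-1})$, independent of the module.

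The degree $0$ mode of $a^*$ sends $v\in\F(u)$ to $\prod_j(u_j+\beta)\,e^{-c}v$. So $v$ is highest if $u_r=-\beta$. By \eqref{symbol}, the eigenvalue of $o_m$ on $v$ is then a polynomial in $u_1,\dots,u_{r-1}$ whose top homogeneous part is a non-zero multiple of $e_m$. These polynomials define a finite, hence surjective, map $\C^{r-1}\to\C^{r-1}$.

It follows that $f_X=0$ for $X=[o_m,o_l]$. Thus $M'$ contains a joint eigenvector of the $o_m$, and its eigenvalues are those of $v$ for some $u$ with $u_r=-\beta$. The two vectors define the same functional $X\mapsto\langle X\rangle$, so $M\simeq L(u)$.

By Theorem \ref{thm:mod}(ii), $\chi(t)=\prod_m(t-m-k_m\beta)$ with $k_m$ as in \eqref{int}. The root $-\beta=r-1+k\beta$ forces $k_{r-1}=k$. The functions $F_n$ and the eigenvalue of $J_0$ on $v$ depend only on $\chi$, and therefore so does $L(u)$. Hence $M\simeq L_\bk$. There are $\binom{k+r-1}k$ sequences $\bk$, so each of them occurs exactly once.
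\end{proof}

Define a weakly increasing sequence $(\nu_i)_{i\in\Z}$ by
\begin{equation}\label{nuk}
\nu_i=\#\{m\mid k_m<i\}\quad(1\le i\le k),\qquad\nu_{i+k}=\nu_i+r.
\end{equation}

\begin{thm}\label{thm:rat}
For $L_\bk$ the sequence \eqref{nu} is given by \eqref{nuk}. The space of $n$-point correlation functions of $L_\bk$ has a basis consisting of the $P_\la$ with admissible $\la\in\pi_n$ such that
\[
\#\{i\mid\la_i\le m\}\le k_m\qquad(0\le m\le r-1).
\]
\end{thm}
\begin{proof}
For $i\ge1$ and $m\in\Z$, we have $\chi(m+(i-1)\beta)=0$ exactly when
\[
i=k_j+1+(k+1)s,\qquad m=j+(r-1)s
\]
for some $0\le j\le r-1$ and $s\ge0$. For $i\le k$ the values excluded in \eqref{nu} are thus the $m$ with $k_m=i-1$. This gives \eqref{nuk} for $1\le i\le k$.

For $i>k$, the value \eqref{nuk} is the least one allowed by the two inequalities in \eqref{nu}. It is not excluded, because $i=k_j+1+(k+1)s$ implies $\nu_i\ge\nu_{k_j+1}+rs>j+(r-1)s$.

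For admissible $\la$, the inequalities $\bar\la_i\ge\nu_i$ follow from those with $i\le k$, and the latter are the stated conditions. It remains to apply Theorem \ref{thm:mod}(i).
\end{proof}

\subsection{Semi-infinite bases}
The next theorem is known for $r=2$ \cite{FS} and for the vacuum module when $k=2$ \cite{FJM}. The same sequences label Primc's bases of $\widehat{\mathfrak{sl}}_r$-modules, which use $r-1$ currents (see \cite{P}). Our passage from the principal subspace to the whole module follows \cite[\S2]{FJM}.

\begin{thm}\label{thm:semi}
The module $L_\bk$ has a basis of semi-infinite monomials $a_{\mu_n}a_{\mu_{n-1}}a_{\mu_{n-2}}\cdots$, where $n\in\Z$ and the integers $(\mu_i)_{i\le n}$ satisfy
\[
\mu_i\ge\mu_{i-1},\qquad\mu_i-\mu_{i-k}\ge r,\qquad\mu_i=\nu_i\ \text{ for }i\ll0 .
\]
More precisely, there are vectors $v_0=v,v_1,v_2,\dots$ with $v_{p-1}=a_{\nu_{k-kp}}\cdots a_{\nu_{1-kp}}v_p$, and the monomial stands for $a_{\mu_n}\cdots a_{\mu_{1-kp}}v_p$ with $p\gg0$.
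\end{thm}
\begin{proof}
Let $e^{\pm\gamma}\in V$ be the generators of the lattice algebra. They have charge $\pm k$ and conformal weight $kr/2$. On any $V$-module their fields have the form
\begin{equation}\label{lattice}
e^{\pm\gamma}(x)=\exp\Bigl(\pm r\sum_{m>0}\frac{J_{-m}}mx^m\Bigr)\tau^{\pm1}x^{\pm rJ_0}\exp\Bigl(\mp r\sum_{m>0}\frac{J_m}mx^{-m}\Bigr).
\end{equation}
The invertible operator $\tau$ commutes with $J_m$ for $m\ne0$, and $\tau a_m\tau^{-1}=\pm a_{m+r}$.

The vector $e^\gamma$ has bidegree $(0,k)$, and this component of $V$ is spanned by $a_0^k\ket0$. So we may normalize $e^\gamma(x)=a(x)^k$. The leading coefficient $\tau^{-1}a_0^{k-1}\ket0$ of $e^{-\gamma}(x)a_0^{k-1}\ket0$ is non-zero and has bidegree $(r,-1)$. By Lemma \ref{lem:VW} it is a multiple of $a^*$. Therefore $a$, $J$ and $e^{-\gamma}$ generate $V$.

Let $W\subset L_\bk$ be the principal subspace. The operator $rJ_0$ acts on $v$ by
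\[
d=-\frac1\beta\sum_j\theta_j=\sum_m(k-k_m)=\nu_1+\dots+\nu_k.
\]
Hence
\begin{equation}\label{ak}
a(x)^kv=x^d\exp\Bigl(r\sum_{m>0}\frac{J_{-m}}mx^m\Bigr)\tau v.
\end{equation}
Thus $\tau v$ lies in $W$ and has bidegree $(d,k)$. By Proposition \ref{prop:basis} it is a non-zero multiple of $a_{\nu_k}\cdots a_{\nu_1}v$. So we can take for $v_p$ a suitable multiple of $\tau^{-p}v$, and we have $W\subset\tau^{-1}W\subset\tau^{-2}W\subset\cdots$.

By Proposition \ref{prop:basis}, the monomials of the theorem with $n\ge-kp$ and $\mu_i=\nu_i$ for $i\le-kp$ form a basis of $\tau^{-p}W$. It remains to show that the union $M$ of these spaces is all of $L_\bk$.

Clearly $M$ is stable under the $a_m$, under $\tau^{\pm1}$, and under $J_m$ with $m\ge0$. Let $m>0$, and assume that $M$ is stable under $J_{-l}$ for $l<m$. The coefficient of $x^{d+m}$ in \eqref{ak} shows that $J_{-m}\tau v\in M$. Since $J_{-m}$ commutes with $\tau$, \eqref{Ja} then gives $J_{-m}M\subset M$. By induction $M$ is stable under $J(x)$, and by \eqref{lattice} under $e^{-\gamma}(x)$. So $M$ is a $V$-submodule, and $M=L_\bk$.
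\end{proof}

\subsection{Generalizations}
The method also applies to generic levels, where no condition on $u$ is needed.

\begin{thm}
Suppose that $\beta\ne1$ is not a non-positive rational number, and let $u\in\C^N$. Define $\nu_i$ by \eqref{nu} with the second inequality omitted. Then $G_n(u)$ is spanned by all $P_\la$ with $\bar\la_i\ge\nu_i$ for $1\le i\le n$.
\end{thm}
\begin{proof}
Now $p\beta+q\ne0$ for all integers $p,q\ge0$ that are not both zero. So every $P_\la$ is defined, the numbers \eqref{b} and \eqref{pieri} are finite and non-zero, and \eqref{Phigen} and the Pieri and branching rules hold as they stand. Lemma \ref{lem:VW} and \eqref{La} apply as well. The proofs of Lemma \ref{lem:gen}, Proposition \ref{prop:H} and Theorem \ref{thm:mod}(i) are then valid with the word ``admissible'' deleted.
\end{proof}

For negative rational $\beta$ and a general non-integrable $u$, Proposition \ref{prop:red} still gives generators of $G_n(u)$, but we do not know a basis.

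\end{document}
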